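\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]

\newcommand{\itz}{\begin{itemize}}
\newcommand{\zti}{\end{itemize}}
\newcommand{\enu}{\begin{enumerate}}
\newcommand{\une}{\end{enumerate}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\al}{\aleph}
\newcommand{\af}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\oml}{\om_1}
\newcommand{\vn}{\varnothing}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\tl}{\triangleleft}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Ult}{Ult}

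\begin{document}
\title{On dyadic compacta and the outer Freese-Nation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the dyadic compacta of weight at most $\al_1$ by a
Freese-Nation property in which the interpolants may be arbitrary sets.
In particular, a boolean algebra of size at most $\al_1$ embeds in a free
boolean algebra if and only if its underlying poset does. The bound $\al_1$
is optimal for every criterion that is invariant under ccc forcing: there is
an algebra with the strong Freese-Nation property that embeds in no free
algebra but acquires such an embedding in a ccc extension, and under CH it
has size $\al_2$. We also describe a compactum that is dyadic exactly when
$\mc{P}(\om)$ has the weak Freese-Nation property.
\end{abstract}

\maketitle

\section{Dyadicity and the Freese-Nation property}

\begin{definition}\
\itz
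\item A \emph{compactum} is a nonempty compact Hausdorff space. It is
\emph{dyadic} if it is a continuous image of some Cantor cube $2^\lm$.
\item Let $P$ be a suborder of a poset $Q$. A map $f$ from $P$ to the subsets
of $Q$ \emph{interpolates} if, whenever $a\leq b$ in $P$, some
$d\in f(a)\cap f(b)$ satisfies $a\leq d\leq b$.
\item $P$ has the \emph{Freese-Nation property (FN)} if such a map exists with
$Q=P$ and finite values. It has the \emph{weak Freese-Nation property (WFN)}
if one exists with $Q=P$ and countable values.
\item Two subalgebras of a boolean algebra \emph{commute} if any two comparable
elements, one from each, have a common element of the subalgebras between them.
A boolean algebra has the \emph{strong Freese-Nation property (SFN)} if its
finite subalgebras have a cofinal subfamily whose members commute pairwise.
\zti
\end{definition}

Dyadic compacta go back to Alexandroff~\cite{alex}. In dimension zero, they
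are the Stone spaces of the subalgebras of free boolean algebras. Their
definition is external, and one would like to recognize them from the inside.
Many necessary conditions are known, beginning with the ccc. Dyadicity can
also be restated in terms of systems of covers that encode a map from a cube;
see~\cite{ap}.

For the neighboring classes, there are far more informative answers.
Haydon~\cite{haydon} and \v S\v cepin~\cite{scepin} described the retracts of
Cantor cubes, whose clopen algebras are the projective ones, by inverse systems
of open maps. More recently, Milovich~\cite{team} described projective algebras
by team games, and Kania, Kucharski, and Turek~\cite{kkt} described them by a
coherent form of the FN. The FN itself comes from lattice theory~\cite{fn} and
is dual to \v S\v cepin's open generation~\cite{hs}. Heindorf and
Shapiro~\cite{hs} proved that projective algebras have the SFN, which in turn
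implies the FN. Up to size $\al_1$, all three properties agree;
Milovich~\cite{sfn} separated the last two at $\al_2$.

The criterion that we take as a model is in Fuchino's appendix to~\cite{hs}.
Throughout, $\theta$ is a regular cardinal such that $H(\theta)$ contains the
double power set of the space or Stone space under discussion. Saying that a
space or algebra belongs to $M\prec H(\theta)$ means that its structure does too.

\begin{theorem}[Fuchino]\label{fuchino}
A boolean algebra $A$ has the FN if and only if, whenever
$A\in M\prec H(\theta)$ and $M$ is countable, each $a\in A$ has a least upper
bound in $A\cap M$.
\end{theorem}

None of these properties passes to subalgebras. A space as simple as two
copies of $2^{\oml}$ glued at a point is dyadic, yet its clopen algebra lacks
the FN. On the other hand, the FN does not imply dyadicity, because the
hyperspace of $2^{\om_2}$ is not dyadic~\cite{shapiro}. Our goal is to
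determine how far dyadicity has a characterization of the above kind.

\begin{definition}\
\itz
\item A poset $P$ has the \emph{outer Freese-Nation property (OFN)} if, for some
poset $Q$ with $P$ as a suborder, some $f\colon P\to[Q]^{<\al_0}$ interpolates.
\item A \emph{bracket} in a compactum $X$ is a pair $(F,U)$ where $F$ is closed,
$U$ is open, and $F\subseteq U$.
\item $X$ has the \emph{OFN} if one can assign to each bracket $(F,U)$ a finite
family $f(F,U)$ of subsets of $X$ so that, for all brackets $(F,U)$ and
$(F',U')$ with $U\subseteq F'$, some $W\in f(F,U)\cap f(F',U')$ satisfies
$F\subseteq W\subseteq U'$.
\item Given $X\in M\prec H(\theta)$, an \emph{$M$-envelope} of $(F,U)$ is a set
$K\in M$ such that $F\subseteq K\subseteq X$ and every open $V\in M$ that meets
$K$ also meets $U$. We say that $M$ \emph{envelops} $X$ if every bracket has an
$M$-envelope.
\zti
\end{definition}

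\begin{theorem}\label{main}
For a compactum $X$ of weight at most $\al_1$, the following are equivalent.
\enu
\item $X$ is dyadic.
\item $X$ has the OFN.
\item Every countable $M$ with $X\in M\prec H(\theta)$ envelops $X$.
\une
\end{theorem}

In boolean terms, it is enough to replace $A\cap M$ in Fuchino's criterion with
$\overline{A}\cap M$, where $\overline{A}$ is the completion of $A$.

\begin{theorem}\label{mainbool}
For a boolean algebra $A$ of size at most $\al_1$, the following are equivalent.
\enu
\item $A$ embeds in a free boolean algebra.
\item $(A,\leq)$ order-embeds in a poset with the FN.
\item $A$ has the OFN.
\item Whenever $A\in M\prec H(\theta)$ and $M$ is countable, each $a\in A$ has a
least upper bound in $\overline{A}\cap M$.
\une
\end{theorem}

Condition (4) should not be confused with the weaker requirement that $A\cap M$
be a regular subalgebra of $A$, studied in~\cite{hs} and~\cite{bjz}. There the
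upper bound lies in the completion of $A\cap M$; here it must be an element of $M$.

In every size, the OFN is invariant under proper forcing, and it holds exactly
when $A$ embeds in a free algebra in some proper extension
(Corollary~\ref{potential}). The hyperspace of $2^{\om_2}$ shows that the OFN
does not characterize dyadicity in weight $\al_2$. One might hope to repair this
with further conditions on elementary substructures, as~\cite{team} does in
passing from the FN to projectivity. Our second result excludes every repair
that remains invariant under ccc forcing.

\begin{theorem}\label{nogo}\
\enu
\item Some boolean algebra of size $\cont^+$ has the SFN and embeds in no free
algebra, but embeds in a free algebra in a ccc forcing extension.
\item There is a family of boolean algebras of size $\al_2$, defined and shown to
be nonempty in ZFC, all with the SFN, such that none embeds in a free algebra if
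CH holds and all do if $\mathrm{MA}_{\al_2}$ holds.
\une
\end{theorem}

Thus, embeddability in a free algebra is absolute for ccc forcing up to size
$\al_1$, and consistently no further. (For the absoluteness of open generation
and of being Dugundji, see Bandlow~\cite{bandlow}.) We do not claim a
characterization of dyadicity in all weights. The next theorem shows what
such a characterization would have to detect.

\begin{theorem}\label{wfn}
There is an explicitly presented boolean algebra $\Lambda$ of size $\cont$ that
has the OFN and for which the following are equivalent.
\enu
\item $\Lambda$ embeds in a free boolean algebra.
\item $\Lambda$ embeds in a boolean algebra with the FN.
\item $\mc{P}(\om)$ has the WFN.
\une
\end{theorem}

Statement (3) holds under CH and fails if $\mathfrak{b}\geq\al_2$ \cite{fks}.

The proof of Theorem~\ref{main} follows the outline of Haydon's extension
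argument~\cite{haydon}, with a successor step modeled on Michael's
zero-dimensional selection theorem~\cite{michael}. The difficulty is that a dyadic
space need not have enough open quotient maps for that argument. We therefore
select filters of regular open sets instead of points. Our axioms for these
filters are those of the round prime filters of a proximity lattice, as
in~\cite{smyth} and~\cite{js}. The relation to which we apply them is defined
in the next section, and envelopes supply the missing openness.

\section{Envelopes and regular open sets}

Fix a compactum $X$ and let $R$ be its algebra of regular open sets. Finite
meets in $R$ are intersections, and $-c=X\setminus\cl c$.

\begin{definition}
Let $c,d\in R$ and $B\subseteq R$.
\itz
\item Write $c\Subset d$ if $\cl c\subseteq d$.
\item Write $c\leq_B d$ if every $b\in B$ that meets $c$ also meets $d$.
\item Write $c\tl d$ if, for every countable $B\subseteq R$, there exist
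$V,U\in R$ such that $c\leq_B V\Subset U\leq d$.
\zti
\end{definition}

The relation $\leq_B$ is a preorder extending $\leq$. When $B$ is a subalgebra
and $b\in B$, we will use the following two facts without comment:
$c\leq_B b$ implies $c\leq b$, and $c\leq_B d$ implies $c\wedge b\leq_B d\wedge b$.

\begin{lemma}\label{basic}\
\enu
\item $c\Subset d$ implies $c\tl d$, and $c\tl d$ implies $c\leq d$.
In particular, $0\tl0$ and $1\tl1$.
\item If $c'\leq c\tl d\leq d'$, then $c'\tl d'$.
\item If $c_0\tl d_0$ and $c_1\tl d_1$, then $c_0\wedge c_1\tl d_0\wedge d_1$.
\une
\end{lemma}
\begin{proof}
For the first half of (1), take $V=c$ and $U=d$. For the second, take
$B=\{-d\}$. Part (2) is immediate. For (3), let $B$ be countable. Choose
$V_0\Subset U_0\leq d_0$ witnessing $c_0\tl d_0$ for $\{b\wedge c_1:b\in B\}$.
Then choose $V_1\Subset U_1\leq d_1$ witnessing $c_1\tl d_1$ for
$\{b\wedge V_0:b\in B\}$. We obtain
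\[c_0\wedge c_1\leq_B V_0\wedge c_1\leq_B V_0\wedge V_1
\Subset U_0\wedge U_1\leq d_0\wedge d_1.\qedhere\]
\end{proof}

\begin{definition}
A countable subalgebra $B$ of $R$ is \emph{reflecting} if, for all $c,d\in R$
with $c\tl d$, there exist $e_0,e_1,e_2\in B$ such that
\[c\leq e_0\tl e_1\tl e_2\leq_B d.\]
\end{definition}

The subalgebra $\{0,1\}$ is reflecting: take all $e_k$ to be $0$ if $c=0$, and
$1$ otherwise.

\begin{lemma}\label{key}
If $M\prec H(\theta)$ is countable and envelops $X$, then $R\cap M$ is reflecting.
\end{lemma}
\begin{proof}
Let $B=R\cap M$ and suppose that $c\tl d$. By the definition of $\tl$ and the
normality of $X$, there are regular open sets with
\[c\leq_B V_0\Subset V_1\Subset V_2\Subset V_3\Subset V_4\Subset V_5\leq d.\]
For each $k<3$, let $K_k$ be an $M$-envelope of $(\cl V_{2k},V_{2k+1})$ and let
$e_k=\interior\cl K_k\in B$. An open set that meets $e_k$ also meets $K_k$, so
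\[V_{2k}\leq e_k\leq_B V_{2k+1}.\]
It follows that $c\leq e_0$ and $e_2\leq_B d$.

Let $k<2$. Since $e_k,e_{k+1}\in M$, elementarity allows us to verify
$e_k\tl e_{k+1}$ by considering only those countable $B'\subseteq R$ that belong
to $M$. Any such $B'$ is a subset of $B$, and therefore
$e_k\leq_{B'}V_{2k+1}\Subset V_{2k+2}\leq e_{k+1}$.
\end{proof}

\begin{definition}
Let $Z$ be the Stone space of $R$. For $z\in Z$, let
\[z^\circ=\{d\in R:c\tl d\text{ for some }c\in z\}.\]
\end{definition}

By Lemma~\ref{basic}, $z^\circ$ is a filter contained in $z$.

\begin{lemma}\label{round}
Let $B$ be reflecting.
\enu
\item If $c,d\in B$ and $c\tl d$, then $c\tl e\tl d$ for some $e\in B$.
\item If $z\in Z$ and $d\in z^\circ$, then $e\leq_B d$ for some
$e\in z^\circ\cap B$. If also $d\in B$, then $e$ can be chosen with $e\tl d$.
\item If $d\in B$, then $\{z\in Z:d\in z^\circ\}$ is a countable union of clopen
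subsets of $Z$.
\une
\end{lemma}
\begin{proof}
Given $c\tl d$, take $c\leq e_0\tl e_1\tl e_2\leq_B d$ and let $e=e_1$.
If $d\in B$, then $e_2\leq d$, so $c\tl e\tl d$. If $c\in z$, then $e\in z^\circ$.
This proves (1) and (2). By (2), the set in (3) is the union of the sets
$\{z:e\in z\}$ where $e\in B$ and $e\tl d$.
\end{proof}

\section{Characterizations of the OFN}

This section makes no assumption about weight. We need Milovich's long
$\oml$-approximation sequences, which are a form of Davies trees. The following
lemma collects the facts we use from~\cite[Section 2]{sfn}.

\begin{lemma}[Milovich]\label{davies}
Let $\mu$ be regular and uncountable, and let $S,r\in H(\mu)$ with $S\neq\vn$.
There are countable $M_\af\prec H(\mu)$ for $\af<\card{S}$ such that
$S\subseteq\bigcup_\af M_\af$ and each $\bigcup_{\beta<\af}M_\beta$ is the union
of finitely many sets $M_{\af,i}$, for $i<\daleth(\af)$, with
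\[M_{\af,i}\in M_\af\quad\text{and}\quad r\in M_{\af,i}\cap M_\af\prec H(\mu).\]
\end{lemma}

\begin{theorem}\label{char}
For any compactum $X$, the following are equivalent.
\enu
\item $X$ has the OFN.
\item Every $M$ with $X\in M\prec H(\theta)$ envelops $X$.
\item Club many countable $M\prec H(\theta)$ envelop $X$.
\une
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Choose a witness $f\in M$ to the OFN. Given a bracket
$(F,U)$, let
\[K=X\cap\bigcap\{W\in f(F,U)\cap M:F\subseteq W\}.\]
This is a finite intersection, so $F\subseteq K\in M$. Suppose that an open
$V\in M$ meets $K$ but not $U$. Choose $x\in V\cap K\cap M$. The bracket
$(F',U')=(X\setminus V,X\setminus\{x\})$ belongs to $M$, so $f(F',U')\subseteq M$.
Since $U\subseteq F'$, some $W\in f(F,U)\cap M$ contains $F$ and omits $x$.
This contradicts $x\in K$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). We adapt the recursion in the proof
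of~\cite[Theorem 3.1]{sfn}. Let $\mc{C}$ be a club as in (3). Apply
Lemma~\ref{davies} with $\mu$ sufficiently large, $S=\{(c,d):c\tl d\}$, and
$r=(X,H(\theta),\mc{C})$. Let $\rho(s)$ be the least $\af$ with $s\in M_\af$.
Order each fiber of $\rho\restrict S$ in type at most $\om$, and write
$\sqsubseteq$ for the union of these orders.

Suppose that $s=(c,d)\in S$, $\af=\rho(s)$, and $i<\daleth(\af)$. Put
$N=M_{\af,i}\cap M_\af$. Then $N\cap H(\theta)\in\mc{C}$, so Lemma~\ref{key} gives
a pair $s_i=(c_i,d_i)\in S\cap N$ with $c\leq c_i$ and $d_i\leq_{R\cap N}d$.
In fact,
\begin{equation}\label{lift}
d_i\leq_{R\cap M_{\af,i}}d,
\end{equation}
since otherwise $M_\af$ would contain a counterexample, which would lie in $N$.
As $\rho(s_i)<\rho(s)$, we may recursively define finite sets
\[g(s)=\bigcup_{(c',d')\sqsubseteq s}\{c',X\setminus c'\}
\ \cup\bigcup_{i<\daleth(\rho(s))}g(s_i).\]

We claim that if $s=(c,d)$ and $s'=(c',d')$ are in $S$ and $d\cap d'=\vn$, then
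some $W\in g(s)\cap g(s')$ contains $c$ and is disjoint from $c'$. The claim is
symmetric in $s$ and $s'$ because the values of $g$ are closed under complements.
We use induction on $\max\{\rho(s),\rho(s')\}$. If the two ranks are equal, we may
assume that $s\sqsubseteq s'$ and take $W=c$. Otherwise, we may assume that
$\rho(s')<\rho(s)=\af$. Then $s'$, and hence $d'$, belongs to some $M_{\af,i}$.
By \eqref{lift}, $d_i\cap d'=\vn$. The inductive hypothesis for $s_i$ and $s'$
now provides $W$.

For each bracket $(F,U)$, choose $c\Subset d$ and $\tilde c\Subset\tilde d$ in $R$
such that
\[F\subseteq c,\quad d\subseteq U,\quad X\setminus U\subseteq\tilde c,
\quad\text{and}\quad\tilde d\cap F=\vn.\]
Let $f(F,U)=g(c,d)\cup g(\tilde c,\tilde d)$. If $U\subseteq F'$, apply the claim
to the first pair chosen for $(F,U)$ and the second pair chosen for $(F',U')$.
The resulting $W$ satisfies $F\subseteq W\subseteq U'$.
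\end{proof}

We identify a boolean algebra $A$ with the clopen algebra of its Stone space
$\Ult(A)$, and $\overline{A}$ with the regular open algebra of that space.
Write $\pi^M(a)$ for the least element of $\overline{A}\cap M$ above $a$, when
there is one.

\begin{lemma}\label{dual}
Let $A$ be a boolean algebra and $X=\Ult(A)$.
\enu
\item $A$ has the OFN if and only if $X$ does.
\item Given $A\in M\prec H(\theta)$, $M$ envelops $X$ if and only if $\pi^M(a)$
exists for all $a\in A$.
\une
\end{lemma}
\begin{proof}
(1) If $f$ witnesses the OFN of $X$, then $a\mapsto f(a,a)$ interpolates in
$\mc{P}(X)$. Conversely, suppose that $f\colon A\to[Q]^{<\al_0}$ interpolates.
For $d\in Q$, let $W(d)=\bigcup\{b\in A:b\leq d\}$. Given $(F,U)$, choose $a\in A$
with $F\subseteq a\subseteq U$ and assign to $(F,U)$ the family
$\{W(d):d\in f(a)\}$. This works because $a\leq d\leq a'$ implies
$a\subseteq W(d)\subseteq a'$.

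(2) If $K$ is an $M$-envelope of $(a,a)$, then $\interior\cl K=\pi^M(a)$.
Conversely, suppose that $F\subseteq a\subseteq U$ and $\pi^M(a)$ exists. If
$V\in M$ is open and misses $U$, then $X\setminus\cl V$ is an element of
$\overline{A}\cap M$ above $a$, so $V$ misses $\pi^M(a)$. Hence, $\pi^M(a)$ is an
$M$-envelope of $(F,U)$.
\end{proof}

\begin{lemma}\label{preserve}
Suppose that a compactum $Y$ has the OFN. Then so does a compactum $X$ in either
of the following cases.
\enu
\item $X$ is a continuous image of $Y$.
\item $X\subseteq Y$ and there is an order-preserving map $T\colon C(X)\to C(Y)$,
not necessarily linear, such that $(T\varphi)\restrict X=\varphi$ for all $\varphi$.
\une
In particular, every dyadic compactum has the OFN.
\end{lemma}
\begin{proof}
Let $f$ witness the OFN of $Y$. For a continuous surjection $g\colon Y\to X$,
assign to $(F,U)$ the images under $g$ of the members of $f(g^{-1}F,g^{-1}U)$.
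This proves (1).

For (2), given $(F,U)$, choose a continuous $\varphi\colon X\to[0,1]$ that is $1$
on $F$ and $0$ off $U$. Assign to $(F,U)$ the traces on $X$ of the members of
\[f\bigl(\{T\varphi\geq1\},\{T\varphi>\tfrac12\}\bigr)\cup
f\bigl(\{T\varphi\geq\tfrac12\},\{T\varphi>0\}\bigr).\]
If $U\subseteq F'$, then the corresponding functions satisfy $\varphi\leq\varphi'$,
so $\{T\varphi>\frac12\}\subseteq\{T\varphi'\geq\frac12\}$. We get a common $W$
with $\{T\varphi\geq1\}\subseteq W\subseteq\{T\varphi'>0\}$, and then
$F\subseteq W\cap X\subseteq U'$.

Finally, free algebras have the FN~\cite{hs}, so Cantor cubes have the OFN by
Lemma~\ref{dual}.
\end{proof}

\begin{theorem}\label{proper}
If $A$ is a boolean algebra and $V[G]$ is a proper forcing extension of $V$, then
$A$ has the OFN in $V$ if and only if it has the OFN in $V[G]$.
\end{theorem}
\begin{proof}
A witness to the OFN of $A$ remains one in every extension. For the converse,
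we first observe that the OFN implies the ccc. Let $\mc{A}$ be an uncountable
family of disjoint nonzero elements. Choose a countable $M$ with $A,\mc{A}\in M$,
and choose $a\in\mc{A}\setminus M$. Then $\pi^M(a)$ is disjoint from every member
of $\mc{A}\cap M$. By elementarity, it is disjoint from every member of $\mc{A}$,
including $a$, which is absurd.

Now we may assume that a proper forcing $\mathbb{P}$ forces $A$ to have the OFN.
Take $\theta$ sufficiently large, a countable $M\prec H(\theta)$ with
$A,\mathbb{P}\in M$, and $a\in A$. By Theorem~\ref{char} and Lemma~\ref{dual}, it
suffices to show that $\pi^M(a)$ exists in $V$. Let $G$ be generic and contain an
$(M,\mathbb{P})$-generic condition. Then $M[G]\prec H(\theta)^{V[G]}$ and
$M[G]\cap V=M$; see~\cite[Chapter III]{shelah}.

In $V[G]$, let $c=\pi^{M[G]}(a)$. An element of $A\cap M$ is disjoint from $c$
exactly when it is disjoint from $a$. Choose $J\in M[G]$ that is a maximal
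antichain in $\{b\in A:0<b\leq-c\}$. Since $J$ is countable and $\mathbb{P}$ is
proper, $J$ is contained in some $B\in([A]^{\leq\al_0})^V$. By elementarity, we
may take $B\in M[G]$, so $B\in M$ and $B\subseteq M$. The set
\[B_0=\{b\in B:b\wedge a=0\}=\{b\in B:b\wedge c=0\}\]
belongs to $V$ by its first description and to $M[G]$ by its second. Hence,
$B_0\in M$.

Back in $V$, let $c'=-\bigvee B_0$. Then $a\leq c'\in\overline{A}\cap M$. If
$b\in A\cap M$ is disjoint from $a$, then every nonzero element of $A$ below $b$
meets a member of $J\subseteq B_0$, so $b\wedge c'=0$. Given
$d\in\overline{A}\cap M$ above $a$, this applies to all $b\in A\cap M$ below $-d$.
By elementarity, $c'\leq d$. Thus, $c'=\pi^M(a)$.
\end{proof}

\section{Proof of the main theorem}

By Theorem~\ref{char} and Lemma~\ref{preserve}, what remains of
Theorem~\ref{main} is the construction of a map from a cube onto $X$. Let $X$ be
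a compactum, with $R$ and $Z$ as in Section~2. Identifying ultrafilters with
their characteristic functions, we regard $Z$ as a closed subset of the Cantor
cube $Q=2^R$. We will extend the natural map from $Z$ onto $X$ to all of $Q$.

\begin{definition}
Given a reflecting subalgebra $B$, a \emph{$B$-selector} is a function $\Phi$ on
$Q$ with the following properties.
\itz
\item[(S1)] Each $\Phi(y)$ is a proper filter of $B$.
\item[(S2)] If $d\in\Phi(y)$, then $c\tl d$ for some $c\in\Phi(y)$.
\item[(S3)] If $c_0\tl d_0$ and $c_1\tl d_1$ in $B$ and $c_0\vee c_1\in\Phi(y)$,
then $d_0\in\Phi(y)$ or $d_1\in\Phi(y)$.
\item[(S4)] For each $d\in B$, the set $\{y:d\in\Phi(y)\}$ is a countable union of
clopen subsets of $Q$.
\item[(S5)] $\Phi(z)=z^\circ\cap B$ for all $z\in Z$.
\zti
\end{definition}

\begin{lemma}\label{extend}
If $B\subseteq C$ are reflecting subalgebras and $\Phi$ is a $B$-selector, then
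there is a $C$-selector $\Psi$ such that $\Phi(y)\subseteq\Psi(y)$ for all $y\in Q$.
\end{lemma}
\begin{proof}
Call $d\in C$ \emph{admissible at} $y\in Q$ if
\itz
\item[(a)] there exist $e\in\Phi(y)$ and $c\in C$ with $e\leq_B c\tl d$, and
\item[(b)] either $y\notin Z$ or $d\in y^\circ$.
\zti
The element $1$ is admissible everywhere, and $0$ is admissible nowhere. For
fixed $d$, condition (a) defines an open set by (S4). Condition (b) does so
because $Z$ is closed and $\{z\in Z:d\in z^\circ\}$ is open in $Z$. Therefore,
$d$ is admissible on an open set.

\begin{claim}\label{onZ}
The elements admissible at $z\in Z$ are exactly those of $z^\circ\cap C$.
\end{claim}
\begin{proof}
Let $d\in z^\circ\cap C$. Lemma~\ref{round}(2) for $C$ gives $c\in z^\circ\cap C$
with $c\tl d$. The same lemma for $B$ gives $e\in z^\circ\cap B=\Phi(z)$ with
$e\leq_B c$. So (a) holds. The converse is (b).
\end{proof}

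For $b\in C$, let
\[T_b=\{y\in Q:b\in\Phi(y)\}\cup\{z\in Z:b\in z^\circ\}.\]
By (S4) and Lemma~\ref{round}(3), $T_b$ is a countable union of compact sets.

\begin{claim}\label{refine}
Suppose that $d$ is admissible at $y$.
\enu
\item Some $d'\in C$ with $d'\tl d$ is admissible at $y$.
\item If $y\in T_b$, then $d\wedge b$ is admissible at $y$.
\item If $c_0\tl d_0$ and $c_1\tl d_1$ in $C$ and $d\leq c_0\vee c_1$, then
$d\wedge d_0$ or $d\wedge d_1$ is admissible at $y$.
\une
\end{claim}
\begin{proof}
First suppose that $y\in Z$, and use Claim~\ref{onZ}. Part (1) is
Lemma~\ref{round}(2). In (2), we have $b\in y^\circ$ by (S5), and $y^\circ$ is a
filter. In (3), the ultrafilter $y$ contains some $c_i$, so $d_i\in y^\circ$.

Now suppose that $y\notin Z$, so that only (a) matters. Fix $e\in\Phi(y)$ and
$c\in C$ with $e\leq_B c\tl d$. By Lemma~\ref{round}(1), there is $c'\in C$ with
$c\tl c'\tl d$. Taking $d'=c'$ proves (1).

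In (2), we have $b\in\Phi(y)$. Choose $b'\in\Phi(y)$ with $b'\tl b$. Then
$e\wedge b'\in\Phi(y)$ and, by Lemma~\ref{basic}(3),
$e\wedge b'\leq_B c\wedge b'\tl d\wedge b$.

For (3), choose $c_i'\in C$ with $c_i\tl c_i'\tl d_i$ for each $i<2$. Then
\[c\wedge c_i\tl c'\wedge c_i'\tl d\wedge d_i.\]
Because $B$ is reflecting, there are $e_i,e_i'\in B$ with
\[c\wedge c_i\leq e_i\tl e_i'\leq_B c'\wedge c_i'.\]
From $c\leq d\leq c_0\vee c_1$, we get $c\leq e_0\vee e_1$. Since $e\leq_B c$, it
follows that $e\leq e_0\vee e_1$, so $e_0\vee e_1\in\Phi(y)$. By (S3), some $e_i'$
is in $\Phi(y)$. For this $i$, the relations
$e_i'\leq_B c'\wedge c_i'\tl d\wedge d_i$ show that $d\wedge d_i$ is admissible.
\end{proof}

A \emph{labeling} is a locally constant map $\ell\colon Q\to C$ such that
$\ell(y)$ is admissible at $y$ for every $y$.

\begin{claim}\label{tasks}
Given a labeling $\ell$ and any one of the following requirements, there is a
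labeling $\ell'$ that meets the requirement and satisfies $\ell'(y)\leq\ell(y)$
for all $y$.
\itz
\item[(R1)] $\ell'(y)\tl\ell(y)$ for all $y$.
\item[(R2)] For a given $b\in C$ and a given compact $S\subseteq T_b$, we have
$\ell'(y)\leq b$ for all $y\in S$.
\item[(R3)] For given $c_0\tl d_0$ and $c_1\tl d_1$ in $C$, if
$\ell(y)\leq c_0\vee c_1$, then $\ell'(y)\leq d_0$ or $\ell'(y)\leq d_1$.
\zti
\end{claim}
\begin{proof}
At each $y$, Claim~\ref{refine} provides an admissible $d_y\leq\ell(y)$ that meets
the requirement at $y$; where the requirement is vacuous, take $d_y=\ell(y)$.
Choose a clopen neighborhood of $y$ on which $\ell$ is constant and $d_y$ is
admissible. In case (R2), choose it disjoint from $S$ if $y\notin S$. The value
$d_y$ then meets the requirement throughout this neighborhood. Finitely many of
these neighborhoods cover $Q$. Shrink them to a clopen partition, and define
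$\ell'$ on each piece to be the corresponding $d_y$.
\end{proof}

Write each $T_b$ as a countable union of compact sets, and consider (R2) only for
these sets. As $C$ is countable, we are left with countably many requirements.
Starting from $\ell_0\equiv1$, build a pointwise decreasing sequence
$(\ell_n)_{n<\om}$ of labelings that meets each requirement at infinitely many
steps. Let
\[\Psi(y)=\{d\in C:\ell_n(y)\leq d\text{ for some }n\}.\]
No label is $0$, so (S1) holds. Requirements (R1) and (R3) yield (S2) and (S3),
respectively. Each set $\{y:\ell_n(y)\leq d\}$ is clopen, so (S4) holds. By (R2),
we have $\Phi(y)\subseteq\Psi(y)$ for $y\in Q$ and $z^\circ\cap C\subseteq\Psi(z)$
for $z\in Z$. Lastly, $\Psi(z)\subseteq z^\circ$ by (b), which completes (S5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We must show that (3) implies (1). Choose a base $\mc{B}\subseteq R$ of size at
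most $\al_1$. Choose a continuous increasing chain $(M_\af)_{1\leq\af<\oml}$ of
countable elementary substructures of $H(\theta)$ such that $X\in M_1$ and
$\mc{B}\subseteq\bigcup_\af M_\af$. Let $R_0=\{0,1\}$, and let $R_\af=R\cap M_\af$
for $\af\geq1$. By Lemma~\ref{key}, every $R_\af$ is reflecting.

We define $R_\af$-selectors $\Phi_\af$, pointwise increasing with $\af$. Start with
$\Phi_0(y)=\{1\}$, and use Lemma~\ref{extend} at successors. At a limit
$\af<\oml$, let $\Phi_\af(y)=\bigcup_{\beta<\af}\Phi_\beta(y)$; properties
(S1)--(S5) pass to this countable increasing union. Finally, let
\[\Phi(y)=\bigcup_{\af<\oml}\Phi_\af(y)\quad\text{and}\quad
L(y)=\bigcap_{d\in\Phi(y)}\cl d.\]
By (S1) and compactness, $L(y)$ is nonempty.

\begin{claim}\label{converge}
If $x\in L(y)$ and $O$ is a neighborhood of $x$, then $\cl d\subseteq O$ for some
$d\in\Phi(y)$.
\end{claim}
\begin{proof}
Choose $V_0,V_1,V_2\in\mc{B}$ such that $x\in V_0\Subset V_1\Subset V_2$ and
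$\cl V_2\subseteq O$. Then $V_1\tl V_2$ and $-V_1\tl-V_0$, while $V_1\vee-V_1=1$.
Applying (S3) at a stage that contains these sets, we find that $V_2$ or $-V_0$
belongs to $\Phi(y)$. Since $x\notin\cl(-V_0)$, it must be $V_2$.
\end{proof}

By Claim~\ref{converge}, $L(y)$ has just one point; call it $g(y)$. Given a
neighborhood $O$ of $g(y)$, take $d$ as in the claim. The set
$\{y':d\in\Phi(y')\}$ is open by (S4), contains $y$, and is mapped by $g$ into
$\cl d\subseteq O$. Hence, $g\colon Q\to X$ is continuous.

Given $x\in X$, choose $z\in Z$ containing all regular open neighborhoods of $x$.
Then $x\in\cl d$ for all $d\in z$. By (S5), $\Phi(z)\subseteq z$, so $g(z)=x$.
Thus, $g$ is onto and $X$ is dyadic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainbool}]
Free algebras have the FN, so (1) implies (2). Restricting an interpolating map
shows that (2) implies (3). Conditions (1), (3), and (4) are equivalent by Stone
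duality, Lemma~\ref{dual}, and Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{potential}
For a boolean algebra $A$ of any size, the following are equivalent.
\enu
\item $A$ has the OFN.
\item $A$ embeds in a free algebra in every forcing extension in which
$\card{A}\leq\al_1$.
\item $A$ embeds in a free algebra in some proper forcing extension.
\une
In particular, if $\card{A}\leq\al_1$, then proper forcing cannot change whether
$A$ embeds in a free algebra.
\end{corollary}
\begin{proof}
The OFN persists to extensions, so (1) implies (2) by Theorem~\ref{mainbool}.
A countably closed collapse of $\card{A}$ to $\al_1$ shows that (2) implies (3).
Subalgebras of free algebras have the OFN, so (3) implies (1) by
Theorem~\ref{proper}.
\end{proof}

\begin{corollary}\label{functors}
Let $X$ be a closed subspace of a dyadic compactum $Y$, with weight at most
$\al_1$. If there is an order-preserving extension operator $C(X)\to C(Y)$, then
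$X$ is dyadic. In particular, a compactum of weight at most $\al_1$ is dyadic if
its hyperspace, its space of Radon probability measures, or its superextension
is dyadic.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{preserve} with Theorem~\ref{main}. For the three examples,
embed $X$ in the usual way and extend $\varphi\in C(X)$ by
\[K\mapsto\min\varphi[K],\qquad\nu\mapsto\int\varphi\,d\nu,\qquad\text{and}\qquad
\xi\mapsto\sup_{K\in\xi}\min\varphi[K].\qedhere\]
\end{proof}

\section{Beyond weight $\al_1$}

Both examples in this section are given by generators and relations, so their
ultrafilters are the truth assignments that respect the relations. To embed such
an algebra in the clopen algebra of a compactum $Y$, it is enough to interpret
the generators by clopen sets so that the relations hold and every such
assignment occurs at some point of $Y$. We will take $Y$ to be the product of a
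convergent sequence and a Cantor cube. This space is dyadic, so its clopen
algebra embeds in a free algebra.

\begin{definition}
Let $\ka$ be an infinite cardinal and $r\colon[\ka]^2\to2^\om$.
\itz
\item Let $T=2^{<\om}$. For $t\in T$, let $G_t=\{p\in[\ka]^2:t\subseteq r(p)\}$.
\item Let $T\cup\{\infty\}$ be the one-point compactification of the discrete
space $T$. Put $G_\infty=\vn$ and $\card{\infty}=\om$.
\item Let $\Omega_r$ be the boolean algebra with generators $u_t$, $x_{i,t}$, and
$w_p$, for $t\in T$, $i<\ka$, and $p\in[\ka]^2$, subject to the following
relations, where $s\neq t$ and $p=\{i,j\}$.
\[u_s\wedge u_t=0,\qquad x_{i,t}\leq u_t,\qquad
x_{i,t}\wedge x_{j,t}\leq
\begin{cases}w_p&\text{if }p\in G_t,\\-w_p&\text{if }p\notin G_t.\end{cases}\]
\zti
\end{definition}

An ultrafilter of $\Omega_r$ is described by a triple $(t,S,\Gamma)$. Here $t$ is
the index of the true generator $u_t$, or $\infty$ if there is none, while $S$
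and $\Gamma$ are the sets of $i$ and $p$ for which $x_{i,t}$ and $w_p$ are true.
The triples that occur are exactly those satisfying
\[\Gamma\cap[S]^2=G_t\cap[S]^2\quad\text{and, if $t=\infty$,}\quad S=\vn.\]
Clearly, $\card{\Omega_r}=\ka$.

\begin{lemma}\label{hassfn}
$\Omega_r$ has the SFN.
\end{lemma}
\begin{proof}
For $m<\om$ and finite $F\subseteq\ka$, let $A_{m,F}$ be generated by the $u_t$,
$x_{i,t}$, and $w_p$ with $\card{t}<m$, $i\in F$, and $p\in[F]^2$. These finite
subalgebras are cofinal. Fix $A_{m,F}$ and $A_{m',F'}$ with $m\leq m'$, and let
$D=A_{m,F\cap F'}$, a subalgebra of both.

Suppose that the ultrafilters $(t,S,\Gamma)$ and $(t',S',\Gamma')$ agree on $D$.
Let $\Gamma''$ agree with $\Gamma$ on $[F]^2$, with $\Gamma'$ on $[F']^2$, and with
$G_{t'}$ on all other pairs. If $\card{t}<m$, then $t=t'$ and $S,S'$ agree on
$F\cap F'$; let $S''=(S\cap F)\cup(S'\cap F')$. If $\card{t}\geq m$, then also
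$\card{t'}\geq m$; let $S''=S'\cap F'$. In either case, $(t',S'',\Gamma'')$ is an
ultrafilter that agrees with the first on $A_{m,F}$ and with the second on
$A_{m',F'}$.

Consequently, if $a\in A_{m,F}$ and $a'\in A_{m',F'}$ are disjoint, then no atom of
$D$ meets both. So an element of $D$ separates them, and the two subalgebras
commute.
\end{proof}

\begin{lemma}\label{noembed}
Suppose that $\ka=\cont^+$ and that, for each $j<\ka$, the map
$i\mapsto r(\{i,j\})$ is injective on $j$. Then $\Omega_r$ embeds in no free algebra.
\end{lemma}
\begin{proof}
Suppose that $\Omega_r$ is an algebra of clopen subsets of $2^\lm$. Since
$(t,\ka,G_t)$ is an ultrafilter, we may choose $z_t\in\bigcap_{i<\ka}x_{i,t}$ for
each $t\in T$. For each $i$, choose a countable $D_i\subseteq\lm$ such that every
$x_{i,t}$ depends only on coordinates in $D_i$. Let
\[\Sigma_i=\bigl\{\{t\in T:z_t(\xi)=1\}:\xi\in D_i\bigr\}.\]

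Fix $p=\{i,j\}$. Let $z_t^p$ agree with $z_t$ on $D_i\cup D_j$ and vanish elsewhere.
Then $z_t^p\in x_{i,t}\cap x_{j,t}$, so $z_t^p\in w_p$ exactly when
$t\subseteq r(p)$. As $w_p$ depends on finitely many coordinates, the branch
$\{t:t\subseteq r(p)\}$ belongs to the subalgebra of $\mc{P}(T)$ generated by
$\Sigma_i\cup\Sigma_j$.

There are only $\cont$ countable subsets of $\mc{P}(T)$, so $i\mapsto\Sigma_i$ is
constant on some $I\subseteq\ka$ of size $\ka$. It follows that $r$ takes only
countably many values on $[I]^2$. But some $j\in I$ has uncountably many
predecessors in $I$, contrary to the hypothesis on $r$.
\end{proof}

\begin{definition}
Let $F\subseteq\ka$ and $k\colon[F]^2\to\om$. A \emph{flaw} of $k$ is a tuple
$(p,p',p'',t)$, with $p,p',p''\in[F]^2$ and $t\in T$, such that
\itz
\item $p\subseteq p'\cup p''$,
\item $k(p)=k(p')=k(p'')\leq\card{t}$, and
\item $p',p''\in G_t$ but $p\notin G_t$.
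\zti
\end{definition}

\begin{lemma}\label{embed}
If some $k\colon[\ka]^2\to\om$ has no flaws, then $\Omega_r$ embeds in a free algebra.
\end{lemma}
\begin{proof}
For $t\in T$ and $l<\om$, let $S_{t,l}=\bigcup\{p\in G_t:k(p)=l\}$. The absence of
flaws means that
\begin{equation}\label{induced}
p\subseteq S_{t,k(p)}\iff p\in G_t\qquad\text{whenever }\card{t}\geq k(p).
\end{equation}
Let $Y=(T\cup\{\infty\})\times2^\ka\times2^{\ka\times\om}\times2^{[\ka]^2}$.
At a point $(s,\beta,\sigma,\gamma)\in Y$, interpret the generators as follows.
\itz
\item $u_t$ is true if and only if $s=t$.
\item $x_{i,t}$ is true if and only if $s=t$, $\beta(i)=1$, and, for all
$l\leq\card{t}$, we have $\sigma(i,l)=1\Leftrightarrow i\in S_{t,l}$.
\item Let $p=\{i,j\}$ and $l=k(p)$. The truth value of $w_p$ is that of the statement
\[\begin{cases}
\gamma(p)=1&\text{if }\beta(i)\beta(j)=0,\\
p\in G_s&\text{if }\beta(i)\beta(j)=1\text{ and }\card{s}<l,\\
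\sigma(i,l)\sigma(j,l)=1&\text{if }\beta(i)\beta(j)=1\text{ and }\card{s}\geq l.
\end{cases}\]
\zti
These conditions define clopen sets, and the relations hold by \eqref{induced}.
To realize an ultrafilter $(t,S,\Gamma)$, let $s=t$ and let $\beta$ and $\gamma$ be
the characteristic functions of $S$ and $\Gamma$. If $t\in T$, let $\sigma(i,l)=1$
exactly when $i\in S_{t,l}$. If $t=\infty$, any $\sigma$ will do.
\end{proof}

\begin{lemma}\label{ccc}
Let $\mathbb{P}_r$ consist of the pairs $(F,k)$ where $F\subseteq\ka$ is finite and
$k\colon[F]^2\to\om$ has no flaws, ordered by extension. Then $\mathbb{P}_r$ is ccc,
and $\{(F,k):i\in F\}$ is dense for each $i<\ka$.
\end{lemma}
\begin{proof}
A color used only once cannot occur in a flaw. So we may enlarge $F$ at will,
giving the new pairs distinct unused colors. This proves density.

Consider uncountably many conditions. For each $(F,k)$, choose $n$ greater than
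all values of $k$ such that distinct values of $r$ on $[F]^2$ have distinct
restrictions to $n$. By the $\Delta$-system lemma and a further thinning, there
are two conditions $(F_0,k_0)$ and $(F_1,k_1)$ with the same $n$, and a bijection
$\pi\colon F_1\to F_0$ fixing $F_0\cap F_1$ pointwise, such that
\[k_1(p)=k_0(\pi p)\quad\text{and}\quad r(p)\restrict n=r(\pi p)\restrict n
\qquad\text{for all }p\in[F_1]^2.\]
Extend $\pi$ by the identity on $F_0$. Extend $k_0\cup k_1$ to a coloring $k$ of
$[F_0\cup F_1]^2$ by giving the remaining pairs distinct unused colors.

Suppose that $(p,p',p'',t)$ is a flaw of $k$. Each of its three pairs lies within
$F_0$ or within $F_1$. Let $s=t\restrict\min\{n,\card{t}\}$, so that
$k(p)\leq\card{s}$ and $\pi p',\pi p''\in G_s$. Since $(\pi p,\pi p',\pi p'',s)$ is
not a flaw of $k_0$, we have $\pi p\in G_s$, and hence $p\in G_s$. But $p\notin G_t$,
so $s\neq t$ and $\card{s}=n$. Thus, $r(p)$ agrees with $r(p')$ and $r(p'')$ below
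$n$ and is equal to neither. By the choice of $n$, any $F_\varepsilon$ that
contains $p$ contains neither $p'$ nor $p''$. Choose $\varepsilon$ with
$p\subseteq F_\varepsilon$. Then $F_{1-\varepsilon}$ contains $p'\cup p''$, so it
contains both $p$ and $p'$, a contradiction. Therefore, $(F_0\cup F_1,k)$ is a
common extension of the two conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}]
For any infinite $\ka\leq\cont^+$, there is an $r$ such that $i\mapsto r(\{i,j\})$
is injective on $j$ for each $j<\ka$. By Lemma~\ref{hassfn}, $\Omega_r$ has the SFN.
A filter on $\mathbb{P}_r$ that meets the $\ka$ dense sets of Lemma~\ref{ccc}
yields a coloring of $[\ka]^2$ without flaws. The presentation of $\Omega_r$ gives
the same algebra in every extension. Hence, by Lemma~\ref{embed}, $\Omega_r$ embeds
in a free algebra after forcing with $\mathbb{P}_r$, and it does so outright under
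$\mathrm{MA}_\ka$.

For (1), take $\ka=\cont^+$ and apply Lemma~\ref{noembed}. For (2), take all such
$r$ with $\ka=\om_2$, and note that Lemma~\ref{noembed} applies under CH.
\end{proof}

\begin{definition}
Let $\Lambda$ be the boolean algebra with generators
\itz
\item $u_n$ for $n<\om$,
\item $x_{S,n}$ for $S\subseteq\om$ and $n\in S$,
\item $y_{S,n}$ for $S\subseteq\om$ and $n\in\om\setminus S$, and
\item $w_{S,S'}$ for $S\subseteq S'\subseteq\om$,
\zti
subject to the relations $u_m\wedge u_n=0$ for $m\neq n$ and
\[x_{S,n}\leq u_n\wedge w_{S,S'},\qquad y_{S',n}\leq u_n\wedge-w_{S,S'}.\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{wfn}]
The implication (1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Let $\Lambda$ be a subalgebra of $B$, and let $h$ witness the
FN of $B$. For fixed $n$, the generators $x_{S,n}$ and $y_{S,n}$ can all be made
true at once: make $u_n$ true, and make $w_{S,S'}$ true exactly when $n\in S$.
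Let $z_n$ be an ultrafilter of $B$ that contains all of them. Let $B_S$ be the
countable subalgebra generated by
$\bigcup_{n\in S}h(x_{S,n})\cup\bigcup_{n\notin S}h(-y_{S,n})$, and define the
countable set
\[f(S)=\bigl\{\{n:e\in z_n\}:e\in h(v)\text{ for some }v\in B_S\bigr\}.\]

Suppose that $S\subseteq S'$, and write $w=w_{S,S'}$. For each $n\in S$, choose an
interpolant for $x_{S,n}\leq w$ in $h(x_{S,n})\cap h(w)$. Only finitely many
elements are chosen, because $h(w)$ is finite. Their join $v$ is in $B_S$ and
satisfies $x_{S,n}\leq v\leq w$ for all $n\in S$. Dually, some $v'\in B_{S'}$
satisfies $w\leq v'\leq-y_{S',n}$ for all $n\notin S'$. Choose
$e\in h(v)\cap h(v')$ with $v\leq e\leq v'$. Then $\{n:e\in z_n\}$ belongs to
$f(S)\cap f(S')$ and lies between $S$ and $S'$.

(3)$\Rightarrow$(1). Let $f$ witness the WFN of $\mc{P}(\om)$, and list each $f(S)$
as $\{E_k(S):k<\om\}$. Let $Y$ be the space of tuples
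$(s,\sigma,\beta,\delta,\gamma)$ where $s\in\om+1$, where
$\sigma,\beta,\delta\in2^{\mc{P}(\om)}$, and where $\gamma$ assigns a bit to each
pair $S\subseteq S'$. Call such a point \emph{$(S,n)$-correct} if $s=n$ and
\[\sigma(E_k(S))=1\iff n\in E_k(S)\qquad\text{for all }k\leq n.\]
Let $u_n$ be true exactly when $s=n$. Let $x_{S,n}$ be true at the $(S,n)$-correct
points with $\beta(S)=1$, and $y_{S,n}$ at the $(S,n)$-correct points with
$\delta(S)=1$.

Given $S\subseteq S'$, choose $E=E_k(S)=E_{k'}(S')$ with $S\subseteq E\subseteq S'$,
and let $m=\max\{k,k'\}$. Let $O\subseteq Y$ be the clopen set where either $s<m$
and $s\in E$, or $s\geq m$ and $\sigma(E)=1$. On $O$, let $w_{S,S'}$ be true exactly
when $\beta(S)=1$ or $\gamma(S,S')=1$. Off $O$, let it be true exactly when
$\delta(S')=0$ and $\gamma(S,S')=1$.

A point that is $(S,n)$-correct or $(S',n)$-correct lies in $O$ exactly when
$n\in E$. So $x_{S,n}\subseteq O$ and $y_{S',n}\cap O=\vn$, and the relations follow.

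Now consider an ultrafilter of $\Lambda$, and let $\gamma$ record its values on the
$w_{S,S'}$. If it contains no $u_n$, take $s=\om$, $\beta=\delta=0$, and any
$\sigma$. If it contains $u_n$, take $s=n$ and let $\sigma(E)=1$ exactly when
$n\in E$. Let $\beta(S)=1$ exactly when $x_{S,n}$ is defined and in the
ultrafilter, and define $\delta$ likewise from the $y_{S,n}$. By the relations,
$\beta(S)=1$ implies $\gamma(S,S')=1$, and $\delta(S')=1$ implies $\gamma(S,S')=0$.
Hence, this point realizes the ultrafilter, and (1) holds.

It remains to see that $\Lambda$ has the OFN. Force CH with a countably closed
poset. No reals are added, so $\Lambda$ is unchanged. In the extension,
$\mc{P}(\om)$ has size $\al_1$ and therefore has the WFN: list it in type $\oml$
and send each set to the initial segment that ends with it. So $\Lambda$ embeds in
a free algebra there. By Corollary~\ref{potential}, $\Lambda$ has the OFN in the
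ground model.
\end{proof}

Thus, if $\mathfrak{b}=\cont=\al_2$, then $\Lambda$ is an algebra of size $\al_2$
with the OFN that embeds in no algebra with the FN. So the bound $\al_1$ in
Theorem~\ref{mainbool} cannot be raised in ZFC even if free algebras are replaced
by algebras with the FN.

\end{document}
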